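# Descent for $n$-stacks along arbitrary maps

Claude

*Autonomous unpublished manuscript*

**Abstract**

Hirschowitz and Simpson proved that $n$-stacks can be glued along the coverings of a site. We determine all the maps along which they can be glued universally. A continuous map is of universal effective descent for $n$-stacks if and only if it lifts chains of convergent ultrafilters of length $n+2$. This is also equivalent to universal descent for cohomology in degrees $\le n+1$, with one nonzero constant coefficient group. The chain criterion holds for morphisms of topoi with enough points as well, and no base change formula is assumed. As an application we characterize the continuous maps of universal cohomological descent. For untruncated stacks the criterion holds after Postnikov completion and fails without it.

**Résumé**

On détermine les applications le long desquelles les $n$-champs se recollent universellement : ce sont celles qui relèvent les chaînes d'ultrafiltres convergents de longueur $n+2$. Le critère vaut pour les espaces topologiques et pour les topos ayant assez de points. On en déduit une caractérisation des applications continues de descente cohomologique universelle.

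**Contents**

1. **Introduction.** Motivation, results, earlier work.
2. **Stacks and descent data.** Truncated limits, local sections, open surjections.
3. **Chains and trees.** The lifting condition, with and without ultrafilters.
4. **The resolution by chains.** Descent along the sieve of trees.
5. **The descent theorem.** The obstruction attached to a chain; proof of the criterion.
6. **Sites with enough points.** Extension to morphisms of topoi.
7. **Example: descent for stacks of $n$-categories.** The finest topology; the Segal case.
8. **Example: descent for complexes.** Universal cohomological descent.

## 1. Introduction

### From coverings to maps

The theorem which gives [HS] its title says that the $n$-stacks on a site form an $(n+1)$-stack [HS, Théorèmes 20.1 and 20.5]. For example, let $Y$ be the disjoint union of the members of an open covering of a space $X$, and let $Y_\bullet$ be the Čech nerve of $Y\to X$. Then
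$$nCHAMP(X)\longrightarrow \lim_{\Delta}\, nCHAMP(Y_\bullet)$$
is an equivalence, where $nCHAMP(X)$ denotes the $(n+1)$-category of stacks of $n$-categories on $X$.

This functor exists for every continuous map $f:Y\to X$, and for every morphism of topoi. We say that $f$ is *of descent* if the functor is an equivalence, so effectivity is included. We say that $f$ is *of universal descent* if all its base changes are of descent. The optimal form of the gluing theorem is a description of these maps.

The general criterion [HS, Théorème 19.4] and its later forms ([To, §A.3], [HA, 4.7.5.3]) require a base change formula for direct images. Arbitrary continuous maps satisfy no such formula, so a different method is needed.

### Chains of ultrafilters

A *$0$-chain* of $X$ is a point, which is its own *root*. A *$(q+1)$-chain* with root $x$ is a pair $(\mathfrak u,x)$, where $\mathfrak u$ is an ultrafilter on the set of $q$-chains whose image under the root map converges to $x$. Continuous maps act on chains. For a finite space, the chains are the simplices of the nerve of the specialization preorder.

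### The descent theorem

**Theorem 1.1.** *Let $f:Y\to X$ be a continuous map of topological spaces, let $n\ge -1$, and let $\Lambda$ be a nonzero abelian group. The following conditions are equivalent:*

*(i) $f$ is of universal descent for stacks of $n$-groupoids;*

*(ii) for every base change $Y'\to X'$ of $f$, the map $H^i(X',\Lambda)\to H^i(Y'_\bullet,\Lambda)$ is bijective for $i\le n+1$;*

*(iii) every $(n+2)$-chain of $X$ lifts to $Y$.*

*For $n\ge0$ they are also equivalent to universal descent for stacks of $n$-categories.*

There is no separation, countability or compactness hypothesis. The conditions become strictly stronger as $n$ grows. Proposition 3.3 restates (iii) using open sets only.

Theorem 6.2 extends the equivalence of (i) and (iii) to morphisms of topoi with enough points. For a site with enough points, [HS, Théorème 20.5] is the special case of the étale morphisms given by coverings.

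In §8 we deduce that $f$ is of universal cohomological descent exactly when it lifts chains of every finite length.

### What is not covered

The Segal stacks of [HS] are not truncated, and for them the statement obtained by letting $n\to\infty$ is false. In §7 we give a counterexample and prove the statement for Postnikov completions. We do not treat topoi without enough points.

### History, related work and techniques

The first two stages are classical. The maps lifting $1$-chains are the universal quotient maps of Day and Kelly [DK], which gives (i)⇔(iii) for $n=-1$. Reiterman and Tholen [RT] characterized the effective descent morphisms of the category of spaces by the lifting of $2$-chains. Such maps are of descent for sheaves of sets (see [JTh]), which is (iii)⇒(i) for $n=0$.

Chains of arbitrary length are due to Clementino and Hofmann [CH], who used them to characterize Michael's triquotient maps [Mi]. Theorem 1.1 identifies each finite stage of their hierarchy with a descent property.

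For $n\ge1$, the earlier results that we know give sufficient conditions. They concern maps with local sections and proper surjections: see [SGA4, Vbis] for cohomology, and [HS], [HTT], [Ha] for stacks. For sheaves of sets on locales there are also the theorems of Joyal and Tierney [JT] on open surjections and of Plewe [Pl] on triquotient maps. We need open surjections of spaces as an elementary first step, for which we claim no novelty.

The idea of describing spaces and sheaves by ultrafilter convergence goes back to Barr [Ba]. For sheaves of sets it is developed in [Lu], [Sa] and [GMT]. Our main tool is a higher version of it: a resolution by iterated ultraproducts of stalks. It resembles Godement's resolution, but its contracting homotopy has to be obtained by induction on the truncation level. In §6 we adapt the idea of Butz and Moerdijk [BM] of presenting a topos by a topological groupoid.

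## 2. Stacks and descent data

We use the language of [HTT]. A *space* is a topological space, and an *$n$-type* is an $n$-truncated $\infty$-groupoid. For $n\ge-2$, let $\mathrm{St}_n(X)$ be the $\infty$-category of sheaves of $n$-types on $X$. Inverse images preserve finite limits, and equivalences in $\mathrm{St}_n(X)$ are detected on stalks.

Spaces and sites are small. Limits indexed by all spaces are taken in a larger universe, in which we let sheaves take their values. This does not affect the statements, since a truncated sheaf is small as soon as its stalks are.

A presheaf $\Phi$ on spaces extends to presheaves $P$ by $\Phi(P)=\lim_{Z\to P}\Phi(Z)$. A sieve $R$ of spaces over $X$ is *of descent* for $\Phi$ if $\Phi(X)\to\Phi(R)$ is an equivalence. If $R$ is generated by $Y\to X$, then $\Phi(R)=\lim_\Delta\Phi(Y_\bullet)$.

We shall use Giraud's observation [Gi] that the sieves of universal descent for $\Phi$ form a topology. Indeed, suppose that $R$ is such a sieve and that $R'$ becomes one over every member of $R$. Then $\Phi(X)\simeq\Phi(R)\simeq\Phi(R\cap R')\simeq\Phi(R')$, and likewise after base change. In particular, a sieve containing a sieve of universal descent is of universal descent. For $\Phi=\mathrm{St}_n$, this topology contains the open coverings by [HS].

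An object $N$ of $\mathrm{St}_n(R)$ is a *descent datum*: a compatible system of sheaves $N_Z$, one for each $g:Z\to X$ in $R$. Its sections over $R'\subset R$ are $N(R')=\lim_{Z\in R'}\Gamma(Z,N_Z)$. The functor $\varphi^*:\mathrm{St}_n(X)\to\mathrm{St}_n(R)$ has the right adjoint
$$\varphi_*N=\lim_{g\in R} g_*N_Z,\qquad (\varphi_*N)(O)=N(R|_O).$$

### Truncated limits

Let $\mathbb S$ be the category of nonempty finite totally ordered sets and increasing injections. It is weakly contractible, and cosimplicial limits can be computed over it [HTT, 6.5.3.7].

**Lemma 2.1.** *(a) The limit of an $\mathbb S$-diagram of $n$-types is the limit of its restriction to the sets $I$ with $|I|\le n+2$. In particular it commutes with filtered colimits.*

*(b) The limit of an $\mathbb S\times\mathbb S$-diagram of $n$-types is the limit of its restriction to the pairs $(I,J)$ with $|I|+|J|\le n+3$.*

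*Proof:* Add the objects in order of size. Adding an object with value $D$ modifies the limit by a base change of $D\to D^{S^{d-1}}$, where $d=|I|-1$ in (a) and $d=|I|+|J|-2$ in (b). This map is an equivalence when $d\ge n+2$. $\square$

### Local sections

Suppose that $R$ contains all the points $\{x\}\to X$. For $O$ open, $N\in\mathrm{St}_n(R|_O)$ and $x\in O$, we have the evaluation map $c_N:(\varphi_*N)_x\to N_x$.

**Lemma 2.2.** *The following conditions are equivalent:*

*(1) $R|_O$ is of descent for $\mathrm{St}_n$, for every open $O$;*

*(2) all the maps $c_N$ are equivalences;*

*(3) all the maps $c_N$ are surjective on $\pi_0$.*

*They imply that $F\to\varphi_*\varphi^*F$ is an equivalence for every $F\in\mathrm{St}_{n+1}(X)$.*

*Proof:* The functor $\varphi^*$ is conservative and the $c_N$ are the stalks of the counit. Hence (1)⇔(2), and clearly (2)⇒(3).

Let $s,t$ be sections of $N$ near $x$. On the types of paths between their germs, $c_N$ induces $c_{\mathrm{Path}(s,t)}$. The truncation level of $\mathrm{Path}(s,t)$ is one less than that of $N$. So (3)⇒(2) by induction on this level.

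For $F\in\mathrm{St}_{n+1}(X)$, the same argument shows that $c_{\varphi^*F}$ is a monomorphism. The stalk of the unit is a section of it, so both are equivalences. $\square$

**Proposition 2.3.** *Open surjections are of universal descent for every $\mathrm{St}_n$.*

*Proof:* Open surjections are stable under base change. We argue by induction on $n$, the case $n=-2$ being trivial. Let $R$ be generated by an open surjection $g:Z\to X$. Take $N\in\mathrm{St}_n(R)$, a point $p\in N_x$ and $z\in g^{-1}(x)$.

As $V$ runs through the open neighbourhoods of $z$, the fibre powers $V_m=V\times_X\dots\times_XV$ form a basis of neighbourhoods of $(z,\dots,z)$. By Lemma 2.1,
$$\operatorname{colim}_V\lim_m N(V_m)\simeq\lim_m N_x\simeq N_x .$$
So $p$ extends to a section over the sieve $R'$ generated by some $V\to O=g(V)$.

The restriction $N(R|_O)\to N(R')$ is the limit, over $W\in R|_O$, of the maps $N(W)\to N(R'\times_OW)$. These are equivalences, by the induction hypothesis and the last assertion of Lemma 2.2 applied to the sheaf $N_W$. Thus condition (3) of Lemma 2.2 holds. $\square$

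## 3. Chains and trees

### The spaces of chains

Let $X^\delta$ be $X$ with the discrete topology, and let $\beta X$ be the Stone space of ultrafilters on $X^\delta$. Put
$$CX=\{(\mathfrak u,x):\mathfrak u\text{ converges to }x\}\subset\beta X\times X .$$
This subspace is closed: if $O\ni x$ is open and $O\notin\mathfrak u$, then $\beta(X\setminus O)\times O$ is a neighbourhood of $(\mathfrak u,x)$ which misses it. We have natural continuous maps
$$X^\delta\xrightarrow{\ \eta\ }CX\xrightarrow{\ \pi\ }X,$$
given by principal ultrafilters and by the second projection. Put $X^{(q)}=C^qX$, and let $r:X^{(q)}\to X$ be the composite of the maps $\pi$.

**Lemma 3.1.** *(a) The projection $X^{(q+1)}\to\beta X^{(q)}$ maps the fibre $r^{-1}(x)$ homeomorphically onto the closed set of ultrafilters which contain $r^{-1}(O)$ for every open $O\ni x$. Thus the points of $X^{(q)}$ are the $q$-chains, and $r$ is the root map.*

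*(b) The functor $C$ preserves embeddings of subspaces. For $O\subset X$ open we have $O^{(q)}=r^{-1}(O)$.*

*Proof:* By induction, $X^{(q)}$ is closed in the product of $X$ and a compact Hausdorff space. So an ultrafilter on $X^{(q)}$ whose image converges to $x$ has exactly one limit over $x$. The map in (a) is therefore a continuous bijection of compact Hausdorff spaces.

The first assertion of (b) follows from the definition of $C$. The second follows from (a) by induction. $\square$

A map $f:Y\to X$ is *$k$-surjective* if $Y^{(k)}\to X^{(k)}$ is surjective. A sieve on $X$ is *$k$-surjective* if every $k$-chain lifts to one of its members. Since $\pi$ is natural and surjective, $k$-surjectivity implies $q$-surjectivity for $q\le k$.

Give $[k]=\{0,\dots,k\}$ the topology whose open sets are the final segments. Its $q$-chains are the sequences $x_0\le\dots\le x_q$, with root $x_0$. For $k\ge1$, the disjoint union of the proper subsets of $[k]$, mapped to $[k]$, is $(k-1)$-surjective and not $k$-surjective.

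For a family of types $H=(H_x)_{x\in X}$ and a chain $\sigma$, define $H_\sigma$ recursively as an ultraproduct:
$$H_{(\mathfrak u,x)}=\operatorname{colim}_{B\in\mathfrak u}\prod_{\rho\in B}H_\rho .$$
For a sheaf $F$, we define $F_\sigma$ using the family of stalks. For $g:Z\to X$ and a chain $\tau$ of $Z$, there is a natural map $H_{g\tau}\to(g^*H)_\tau$.

### Trees

To a $q$-chain $\sigma$ of $X$ we attach a rooted space $T_\sigma$, a continuous map $T_\sigma\to X$, and a $q$-chain $\hat\sigma$ of $T_\sigma$ lifting $\sigma$.

For $q=0$, the space $T_\sigma$ is a point. For $\sigma=(\mathfrak u,x)$, put
$$T_\sigma=\{*\}\sqcup\coprod_{\rho\in X^{(q-1)}}T_\rho .$$
A subset is open if its trace on each $T_\rho$ is open and, when it contains $*$, it contains the root of $T_\rho$ for $\mathfrak u$-almost all $\rho$. The root $*$ maps to $x$. The chain $\hat\sigma$ has root $*$, and its ultrafilter is the image of $\mathfrak u$ under the injection $\rho\mapsto\hat\rho$.

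The depth of a node defines a continuous map $\ell:T_\sigma\to[q]$. A map $g:Z\to X$ induces continuous maps $T_\tau\to T_{g\tau}$ over $g$. They send $\hat\tau$ to $\widehat{g\tau}$ and are functorial in $(Z,\tau)$.

**Lemma 3.2.** *Let $\sigma$ be a $q$-chain of $X$.*

*(a) For every family $H$ on $X$, the map $H_\sigma\to(H|_{T_\sigma})_{\hat\sigma}$ is an equivalence.*

*(b) If $g:Z\to X$ is $q$-surjective and $g\tau=\sigma$, then $T_\tau\to T_\sigma$ is an open surjection.*

*(c) The only chain of $T_\sigma$ which $\ell$ sends to $(0,1,\dots,q)$ is $\hat\sigma$.*

*(d) The chain $\hat\sigma$ lifts along no continuous map $T_\rho\to T_\sigma$, where $\rho$ is a chain of length $<q$ in any space.*

*Proof:* We prove (a), (b) and (c) by induction on $q$, writing $\sigma=(\mathfrak u,x)$.

(a) An ultraproduct is unchanged when its ultrafilter is pushed along an injection.

(b) By induction, the map is an open surjection away from the roots. The image of a neighbourhood of the root contains a neighbourhood of the root of $T_\rho$ for $\mathfrak u$-almost all $\rho$, because $\mathfrak u$ is the image of the ultrafilter of $\tau$.

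(c) A chain mapping to $(1,\dots,q)$ lies in some $T_\rho$ by Lemma 3.1(b), so it equals $\hat\rho$ by induction. A chain mapping to $(0,\dots,q)$ therefore has root $*$ and comes from an ultrafilter $\mathfrak u'$ on $X^{(q-1)}$. Convergence to $*$ forces $\mathfrak u'\supset\mathfrak u$.

(d) Suppose that a chain of $T_\rho$ with root $t$ maps to $(j,\dots,q)$, with $j<q$. The subtree starting at $t$ is open, so it contains the root of a chain mapping to $(j+1,\dots,q)$. That root differs from $t$, so it is deeper. A lift of $\hat\sigma$ would thus give $q+1$ different depths in $T_\rho$, which is impossible. $\square$

### The condition in terms of open sets

Let $f:Y\to X$ be continuous. For $V\subset Y$ open, put $f_0(V)=f(V)$. Let $f_{q+1}(V)$ be the set of $x\in X$ with the following property: every family of open subsets of $Y$ covering $V\cap f^{-1}(x)$ has a finite subfamily, with union $W$, such that $f_q(W)$ is a neighbourhood of $x$.

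**Proposition 3.3.** *We have $x\in f_q(V)$ if and only if every $q$-chain with root $x$ lifts to $V$. In particular, $f$ is $k$-surjective if and only if $f_k(Y)=X$.*

*Proof:* We argue by induction on $q$. A $(q+1)$-chain $(\mathfrak u,x)$ lifts with root $y\in f^{-1}(x)$ if and only if $f(W^{(q)})\in\mathfrak u$ for every open $W\ni y$. Indeed, this is the condition for the sets $W^{(q)}\cap f^{-1}(B)$, with $B\in\mathfrak u$, to lie in a common ultrafilter.

So the chain fails to lift to $V$ if and only if $V\cap f^{-1}(x)$ is covered by open sets $W_i$ with $f(W_i^{(q)})\notin\mathfrak u$. For a given covering, such a $\mathfrak u$ exists if and only if $O^{(q)}\not\subset f(W^{(q)})$ for every open $O\ni x$ and every finite union $W$ of the $W_i$. By induction, this last relation means $O\not\subset f_q(W)$. $\square$

A triquotient map is one admitting a monotone assignment $V\mapsto V^*$ of open sets, with $V^*\subset f(V)$ and $Y^*=X$, which has the following property. If $x\in V^*$, every open covering of $V\cap f^{-1}(x)$ has a finite subfamily whose union $W$ satisfies $x\in W^*$. By induction $V^*\subset f_q(V)$, so triquotient maps are $k$-surjective for all $k$, as in [CH]. They include open surjections and proper surjections.

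## 4. The resolution by chains

### A functor on pairs

Fix $n$. A *pair* is a space $X$ together with $F\in\mathrm{St}_n(X)$. A morphism $(Z,G)\to(X,F)$ consists of a continuous map $g$ and a morphism $F\to g_*G$. The $\infty$-category of pairs is fibred and cofibred over spaces, and global sections define a contravariant functor $\Gamma$ on it. Put
$$\mathbb C(X,F)=\bigl(CX,\ \eta_*(F|_{X^\delta})\bigr).$$
This is an endofunctor, being composed of an inverse image and a direct image along natural maps. The unit of adjunction for $\pi\eta:X^\delta\to X$ gives a natural transformation $\varepsilon:\mathbb C\to\mathrm{id}$ lying over $\pi$.

For a family $H$, the stalk of $\eta_*H$ at $(\mathfrak u,x)$ is the colimit of the products $\prod_{B\cap O}H$, for $B\in\mathfrak u$ and $O\ni x$ open. Since $O\in\mathfrak u$, this is $H_{(\mathfrak u,x)}$. We draw three consequences.

First, the stalk of $\mathbb C^q(X,F)$ at $\sigma$ is $F_\sigma$, and
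$$\Gamma\mathbb C^{q+1}(X,F)=\prod_{\sigma\in X^{(q)}}F_\sigma .$$

Second, $\mathbb C$ commutes with restriction to subspaces and with finite limits of sheaves.

Third, $\eta_*H$ is the inverse image of the sheaf on $\beta X$ whose sections over $\beta B$ are $\prod_BH$. On a compact Hausdorff space, sections over a closed subset are the colimit of sections over its neighbourhoods [HTT, 7.1.5.6]. For a family $H$ on $X^{(q)}$, Lemma 3.1(a) therefore gives
$$\operatorname{colim}_{O\ni x}\Gamma(r^{-1}(O),\eta_*H)\simeq\Gamma(r^{-1}(x),\eta_*H),\tag{$*$}$$
where the preimages are taken in $X^{(q+1)}$.

Finite totally ordered sets and increasing injections, with the ordinal sum $\star$, form the free monoidal $\infty$-category on a pointed object. So $\varepsilon$ defines a contravariant functor $I\mapsto\mathbb C^I=\mathbb C^{|I|}$, with $\mathbb C^{I\star J}=\mathbb C^I\mathbb C^J$. We write $\mathbb C^I(X,F)=(X^{(I)},F^{(I)})$.

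**Theorem 4.1.** *For every pair, the map $\Gamma(X,F)\to\lim_{I\in\mathbb S}\Gamma\mathbb C^I(X,F)$ is an equivalence.*

**Theorem 4.2.** *A sieve on $X$ which contains $T_\sigma\to X$ for all chains $\sigma$ of length $\le n+2$ is of descent for $\mathrm{St}_n$.*

The two theorems come from one construction, which we now describe.

### The pairs attached to a descent datum

Let $k\ge0$. Let $R$ be a sieve containing the trees of all chains of length $\le k$, and let $N\in\mathrm{St}_n(R)$. The values $N_x$ form a family on $X$, so the types $N_\sigma$ are defined. For $I\in\mathbb S$ put
$$\mathbf G_I=\Bigl(X^{(I)},\ \lim_{(g:Z\to X)\in R}\,g^{(I)}_*N_Z^{(I)}\Bigr).$$
This is the universal pair with underlying space $X^{(I)}$ which receives compatible morphisms from the $\mathbb C^I(Z,N_Z)$. It is therefore functorial in $I$. We also obtain natural morphisms
$$\gamma_{I,J}:\mathbf G_{I\star J}\longrightarrow\mathbb C^I\mathbf G_J$$
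which lie over the identity of $X^{(I\star J)}$ and commute with the projections to $\mathbf G_J$.

If $|I|=q+1$, the sheaf of $\mathbf G_I$ is $\eta_*\bar N$, where
$$\bar N_\sigma=\lim_{(Z,\tau)}(N_Z)_\tau\qquad(\sigma\in X^{(q)}).$$
The limit runs over the members $Z$ of $R$ equipped with a chain $\tau$ lifting $\sigma$.

**Lemma 4.3.** *The natural map $N_\sigma\to\bar N_\sigma$ is an equivalence for chains of length $\le k$. The morphism $\gamma_{I,J}$ is an equivalence when $|I|+|J|\le k+1$.*

*Proof:* For a $0$-chain $x$, the category of the $(Z,z)$ has the initial object $\{x\}$, and all the transition maps are equivalences. So $N_x\simeq\bar N_x$. This identifies the stalks of all the $N_Z$ compatibly with the $N_x$, and so defines the natural map for every $\sigma$.

Let $\sigma$ have length $\le k$, and let $\mathrm{pr}:\bar N_\sigma\to(N_{T_\sigma})_{\hat\sigma}$ be the projection. Its composite with $N_\sigma\to\bar N_\sigma$ is an equivalence by Lemma 3.2(a). It is therefore enough to show that $\mathrm{pr}$ has a left inverse.

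Consider the endofunctor $t(Z,\tau)=(T_\tau,\hat\tau)$ of the index category, and the map of restriction along $t$:
$$\bar N_\sigma\longrightarrow\lim_{(Z,\tau)}(N_{T_\tau})_{\hat\tau}.$$
We can compute this map using the natural transformation from $t$ to the identity. By Lemma 3.2(a), it is then an equivalence. We can also compute it using the natural transformation from $t$ to the constant functor $(T_\sigma,\hat\sigma)$. It then factors through $\mathrm{pr}$. This proves the first assertion.

If $|J|=1$, the morphism $\gamma_{I,J}$ is obtained by applying $\eta_*$ to the maps $N_\sigma\to\bar N_\sigma$ for chains of length $|I|$. If $|J|>1$, write $J=J'\star\{0\}$ and use the relation $\mathbb C^I(\gamma_{J',\{0\}})\circ\gamma_{I,J}\simeq\gamma_{I\star J',\{0\}}$. $\square$

### The fibre over a point

Take $k=n+2$ and fix $x\in X$. Let $\mathbf L_J$ be the restriction of $\mathbf G_J$ to the fibre $L_J=r^{-1}(x)\subset X^{(J)}$. Put
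$$A=\lim_J\Gamma\mathbf L_J,\qquad A'=\lim_{I,J}\Gamma\mathbb C^I\mathbf L_J .$$
By $(*)$ and Lemma 2.1(a), $A$ is the stalk at $x$ of the sheaf
$$O\longmapsto\lim_{g\in R}\ \lim_J\ \Gamma\mathbb C^J(g^{-1}O,N_Z).\tag{$**$}$$
The transformation $\varepsilon$ gives a map $\alpha:A\to A'$. Projection to the member $\{x\}$ of $R$ gives an evaluation map $c:A\to N_x$.

**Lemma 4.4.** *There is a map $b:N_x\to A'$ which has a retraction and satisfies $\alpha\simeq bc$.*

*Proof:* Let $\mathbf M_{I,J}$ be the restriction of $\mathbf G_{I\star J}$ to the subspace $(L_J)^{(I)}$ of $L_{I\star J}$. Since $\mathbb C$ commutes with restriction to subspaces, $\gamma_{I,J}$ restricts to a morphism $\mathbf M_{I,J}\to\mathbb C^I\mathbf L_J$. By Lemma 4.3 this is an equivalence for $|I|+|J|\le n+3$. By Lemma 2.1(b) we may therefore identify $A'$ with $\lim_{I,J}\Gamma\mathbf M_{I,J}$. The map $\alpha$ is then induced by the composites
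$$\mathbf M_{I,J}\to\mathbf L_{I\star J}\to\mathbf L_J .$$

The natural inclusions $I\to I\star J$ and $J\to I\star J$ induce the same map $A\to\lim_{I,J}\Gamma\mathbf L_{I\star J}$, namely restriction along the functor $\star$. So $\alpha$ is also induced by the composites
$$\mathbf M_{I,J}\to\mathbf L_{I\star J}\to\mathbf L_I .$$

On underlying spaces, this last composite is $C^I$ applied to the constant map $L_J\to\{x\}\subset X$. It therefore factors naturally through the restriction $\mathbf x_I$ of $\mathbf G_I$ to the single point $\{x\}^{(I)}$.

By Lemma 4.3, the evaluation $\Gamma\mathbf x_I\to N_x$ is an equivalence for $|I|\le n+3$. Thus $\lim_I\Gamma\mathbf x_I\simeq N_x$ by Lemma 2.1(a), and we obtain the factorization $\alpha\simeq bc$. A retraction of $b$ is given by restriction to $\mathbf x_{I\star J}\subset\mathbf M_{I,J}$, followed by evaluation. $\square$

*Proof of Theorem 4.1:* We argue by induction on $n$, the case $n=-2$ being trivial. Applying the case $n-1$ to sheaves of paths shows that the map of the theorem is a monomorphism for every pair of level $n$.

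Take for $R$ the maximal sieve, and take $N=\varphi^*F$. Then $A$ is the stalk of $O\mapsto\lim_J\Gamma\mathbb C^J(O,F)$. It suffices to show that the canonical map $u:F_x\to A$ is an equivalence.

The map $\alpha$ is the limit of the maps of the theorem for the pairs $\mathbf L_J$, so it is a monomorphism. We have $cu\simeq\mathrm{id}$, and hence
$$\alpha uc\simeq bcuc\simeq bc\simeq\alpha .$$
It follows that $uc\simeq\mathrm{id}$. $\square$

*Proof of Theorem 4.2:* Apply Theorem 4.1 to the pairs $(g^{-1}O,N_Z)$. It identifies the sheaf $(**)$ with $\varphi_*N$, and $c$ with the map $c_N$ of Lemma 2.2.

Apply Theorem 4.1 to the pairs $\mathbf L_J$. It shows that $\alpha$ is an equivalence. By Lemma 4.4, $b$ has both a section and a retraction. Hence $b$ and $c$ are equivalences.

The counit $\varphi^*\varphi_*N\to N$ is thus an equivalence on stalks. Since $\varphi^*$ is conservative, it is an equivalence. $\square$

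## 5. The descent theorem

### The obstruction attached to a chain

**Proposition 5.1.** *Let $\sigma$ be a $k$-chain with $k\ge1$, put $T=T_\sigma$, and let $\Lambda$ be a nonzero abelian group. Let $R$ be a sieve on $T$ which contains the trees of all chains of $T$ of length $<k$. Suppose that $\hat\sigma$ lifts to no member of $R$. Then for some open $O\subset T$ and some $i\le k-1$, the map $H^i(O,\Lambda)\to H^i(R|_O,\Lambda)$ is not bijective.*

*Proof:* For a space $Z$ put $K^q(Z)=\prod_{\tau\in Z^{(q)}}\Lambda_\tau$. These groups form a cochain complex. Theorem 4.1, applied to the Eilenberg–Mac Lane sheaves $K(\Lambda,m)$ for all $m$, identifies this complex naturally with $R\Gamma(Z,\Lambda)$.

Let $\Phi^q$ be the homotopy fibre of $K^q(T)\to R\lim_{Z\in R}K^q(Z)$. It is concentrated in cohomological degrees $\ge0$. It vanishes for $q<k$, by Lemma 4.3 applied to the $K(\Lambda,m)$ with $k-1$ in place of $k$. The total complex $\Phi$ is the fibre of $R\Gamma(T,\Lambda)\to R\Gamma(R,\Lambda)$, and
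$$H^k(\Phi)=\ker\bigl(H^0\Phi^k\to H^0\Phi^{k+1}\bigr).$$
This is the group of cocycles in $K^k(T)$ which vanish on every member of $R$.

The complex $K^\bullet([k])$ is the usual cochain complex of the nerve of $[k]$. Choose $\lambda\ne0$ in $\Lambda$. Let $e$ be the $k$-cocycle with value $\lambda$ on $(0,1,\dots,k)$ and value zero elsewhere. The cocycle $\ell^*e$ is nonzero at $\hat\sigma$, since $\Lambda$ embeds in its ultrapowers. By Lemma 3.2(c) it vanishes on every member of $R$. Thus $H^k(\Phi)\ne0$.

Suppose that all the maps in the statement were bijective. The fibre of $\Lambda\to R\varphi_*\Lambda$ would then have no cohomology sheaves in degrees $\le k$, since $\mathcal H^k(\Lambda)=0$. This would give $H^k(\Phi)=0$, a contradiction. $\square$

### The criterion for a sieve

**Theorem 5.2.** *Let $R$ be a sieve on a space $X$, let $n\ge-1$, and let $\Lambda$ be a nonzero abelian group. The following conditions are equivalent:*

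*(i) $R$ is of universal descent for $\mathrm{St}_n$;*

*(ii) $R$ is of universal descent for $Z\mapsto\Gamma(Z,K(\Lambda,n+1))$;*

*(iii) $R$ is $(n+2)$-surjective.*

*Proof:* Put $k=n+2$.

(iii)⇒(i). We work in the topology of universal descent for $\mathrm{St}_n$. Let $R'$ be the sieve generated by the trees of the chains of $X$ of length $\le k$. Its pullback along any $g:X'\to X$ contains the corresponding trees of $X'$, because $T_\tau\to X$ factors through $T_{g\tau}$. So $R'$ is a covering by Theorem 4.2.

Choose a set of members $Z_a$ of $R$ such that $Y=\coprod Z_a\to X$ is $k$-surjective. A chain $\sigma$ of length $\le k$ lifts to a chain $\tau$ of $Y$. The map $T_\tau\to T_\sigma$ is a covering by Lemma 3.2(b) and Proposition 2.3. The pullback of $R$ to $T_\tau$ contains the open covering by the preimages of the $Z_a$. Hence $R$ is a covering.

(i)⇒(ii). Base change to points shows that $R$ contains them all. Apply the last assertion of Lemma 2.2, after any base change.

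(ii)⇒(iii). Suppose that a $k$-chain $\sigma$ lifts to no member of $R$. Let $R''$ be the sieve on $T_\sigma$ formed by the spaces to which $\hat\sigma$ does not lift. It contains the pullback of $R$, so it satisfies (ii). By Lemma 3.2(d) it contains the trees of all shorter chains. This contradicts Proposition 5.1. $\square$

Since $\pi_j\Gamma(Z,K(\Lambda,n+1))=H^{n+1-j}(Z,\Lambda)$, this proves the equivalence of the three conditions of Theorem 1.1. It also shows that $k$-surjectivity is stable under base change. The assertion about $n$-categories is proved in §7.

## 6. Sites with enough points

In this section a *topos* is a Grothendieck topos with enough points. These admit fibre products: inside the ordinary fibre product, take the smallest subtopos containing all the points. Čech nerves and base changes are formed in this sense. They are the ordinary ones whenever those have enough points, for instance for étale morphisms.

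For a topos $\mathcal E$, let $\mathrm{St}_n(\mathcal E)$ be the $\infty$-category of sheaves of $n$-types on a site of definition $\mathcal X$ with finite limits. Let $P_{\mathcal E}$ be the presheaf which sends a space $Z$ to the groupoid of morphisms $Z\to\mathcal E$. The functor $\mathcal E\mapsto P_{\mathcal E}$ preserves fibre products.

**Proposition 6.1.** *Inverse image gives an equivalence $\mathrm{St}_n(\mathcal E)\to\mathrm{St}_n(P_{\mathcal E})$.*

*Proof:* For a conservative set $S$ of points, let $P\subset P_{\mathcal E}$ consist of the morphisms whose points are all isomorphic to members of $S$. The presheaf $P_{\mathcal E}$ is the filtered union of these, so it suffices to treat $P$. For $U\in\mathcal E$ put $P_U=P\times_{P_{\mathcal E}}P_{\mathcal E/U}$. The right adjoint of inverse image is given by $(\varphi_*N)(U)=N(P_U)$.

The proof of Lemma 2.2 applies, with the topoi $\mathcal E/U$ in place of open subsets. It is therefore enough to show, for $e\in S$, that each $p\in N_e$ extends to a section over $P_U$ for some neighbourhood $(U,u\in U_e)$ of $e$.

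*Step 1: a space over $\mathcal E$.* For each $e\in S$, choose a cofinal system $(U_j,u_j)$ of neighbourhoods of $e$ in $\mathcal X$, indexed by a downward directed set $J_e$.

Form a forest $T$ whose nodes $t$ carry labels $e(t)\in S$, with one root for each member of $S$. A node labelled $e$ has one child, labelled $e'$, for each triple $(j,e',u')$ with $j\in J_e$, $e'\in S$ and $u'\in(U_j)_{e'}$. A subset is open if, for each of its nodes, it contains all the children with $j$ small enough.

For $E\in\mathcal E$ we define a sheaf $\psi^*E$ on $T$. A section is a family $b_t\in E_{e(t)}$ with the following property at each $t$: for small enough $j$, the germ $b_t$ is represented by some $h:U_j\to E$ such that $b$ takes the value $h(u')$ at every child $(j,e',u')$.

Every element of $E_{e(t)}$ extends to a section near $t$, by choosing representatives recursively. The set where two sections agree is open. So the stalk of $\psi^*E$ at $t$ is $E_{e(t)}$. Hence $\psi^*$ preserves colimits and finite limits, and defines a morphism $T\to P$.

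*Step 2: its base changes are open.* Let $g:Z\to P$. The presheaf $Z\times_PT$ is represented by the space of triples $(z,t,\theta:g(z)\simeq e(t))$. A basis of open sets is given by the conditions $\theta(a_z)=b_t$, where $E\in\mathcal X$ and $a,b$ are local sections of $g^*E$ and $\psi^*E$.

Take a point $(z,t,\theta)$ of such a set, and choose $h:U_j\to E$ for $b$ at $t$ as in Step 1. Extend $\theta^{-1}(u_j)$ to a section $a'$ of $g^*U_j$ near $z$. Then $ha'=a$ near $z$. For $z'$ near $z$, choose $\theta':g(z')\simeq e'$ with $e'\in S$. The triple formed by $z'$, the child $(j,e',\theta'(a'_{z'}))$ of $t$, and $\theta'$ lies in the same basic set. So $Z\times_PT\to Z$ is open.

*Step 3: extension of $p$.* Let $t$ be the root labelled $e$. Consider the cofiltered category of triples $(V,U,b)$, where $V\ni t$ is open, $U\in\mathcal X$ and $b\in\Gamma(V,\psi^*U)$. Let $V_\bullet$ be the Čech nerve of $b:V\to P_U$.

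Each $V_m$ is open in the $(m+1)$-fold power of $T$ over $P$. By the description in Step 2, these open sets form a basis of neighbourhoods of the diagonal point defined by $t$. As in Proposition 2.3, $p$ extends to a point of $\lim_mN(V_m)$ for some $(V,U,b)$.

Let $U'\subset U$ be the union of the images of the maps $h:U_j\to U$ attached to $b$ at the nodes of $V$. Then $b$ factors through $P_{U'}$. Every point of $\mathcal E/U'$ over $S$ is isomorphic to the image of a node of $V$, by the definition of the children. By Step 2, every base change of $V\to P_{U'}$ to a space is an open surjection. Proposition 2.3 gives $\lim_mN(V_m)\simeq N(P_{U'})$, as required. $\square$

For $f:\mathcal F\to\mathcal E$ and a space $X\to\mathcal E$, let $R_X$ be the sieve of those $Z\to X$ for which $Z\to\mathcal E$ lifts to $\mathcal F$ up to isomorphism. We say that $f$ is *$k$-surjective* if all the sieves $R_X$ are. This property is stable under base change. For sober spaces it agrees with the earlier one.

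**Theorem 6.2.** *For $n\ge-1$, a morphism of topoi with enough points is of universal descent for $\mathrm{St}_n$ if and only if it is $(n+2)$-surjective.*

*Proof:* The colimit of $P_{\mathcal F_\bullet}$ is the image of $P_{\mathcal F}\to P_{\mathcal E}$. By Proposition 6.1, the descent functor of $f$ is therefore
$$\lim_{X\to\mathcal E}\mathrm{St}_n(X)\longrightarrow\lim_{X\to\mathcal E}\mathrm{St}_n(R_X).$$
Sufficiency follows from Theorem 5.2.

Conversely, suppose that $f$ is of universal descent and that an $(n+2)$-chain $\sigma$ of some $X\to\mathcal E$ lifts to no member of $R_X$. Put $T=T_\sigma$. Every nonempty subspace of $T$ has an isolated point, namely any point of maximal depth. So $T$ and its open subsets are sober, and they represent their own presheaves $P$.

Consider the morphism
$$(\mathcal F\times_{\mathcal E}T)\sqcup\coprod_\rho T_\rho\longrightarrow T,$$
where $\rho$ runs through the chains of $T$ of length $<n+2$. It is refined by a base change of $f$, so it is of universal descent. Let $R$ be the sieve of spaces which lift along it. By the formula above, $R|_O$ is of descent for every open $O\subset T$.

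The chain $\hat\sigma$ lifts to no member of $R$, by Lemmas 3.1(b) and 3.2(d). The last assertion of Lemma 2.2 now contradicts Proposition 5.1. $\square$

## 7. Example: descent for stacks of $n$-categories

Let $n\ge0$. We view an $n$-category as a complete $n$-fold Segal object in $n$-types whose types of $n$-morphisms with given boundary are sets. See [BS] for the comparison of models.

All these conditions are expressed by finite limits. So a stack of $n$-categories on $X$ is a functor $(\Delta^{op})^n\to\mathrm{St}_n(X)$ satisfying the same conditions, and they can be checked on stalks.

**Corollary 7.1.** *A continuous map, or a morphism of topoi with enough points, is of universal descent for $nCHAMP$ if and only if it is $(n+2)$-surjective. On topological spaces, the $(n+2)$-surjective sieves form the finest topology for which $X\mapsto nCHAMP(X)$ is an $(n+1)$-stack.*

*Proof:* By the description above, universal descent for $\mathrm{St}_n$ gives descent for the underlying $(\infty,1)$-category of $nCHAMP$. Morphisms from an $n$-category $K$ to $\mathrm{Hom}(A,B)$ are morphisms of stacks $\underline K\times A\to B$. So the $n$-categories of morphisms descend too.

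Conversely, universal descent for $nCHAMP$ forces surjectivity on points, by base change to a point. Being a stack of groupoids is a condition on stalks, so universal descent for $\mathrm{St}_n$ follows.

Now apply Theorems 5.2 and 6.2. For truncated prestacks, descent along covering sieves is the stack condition [HS, Corollaire 14.4]. $\square$

### The Segal case

Put $\widehat{\mathrm{St}}(X)=\lim_n\mathrm{St}_n(X)$, the limit being taken along the truncation functors.

**Corollary 7.2.** *A continuous map is of universal descent for $\widehat{\mathrm{St}}$ if and only if it is $k$-surjective for every $k$.*

*Proof:* Sufficiency follows by passing to the limit. For necessity, the map is surjective as before, and $\mathrm{St}_n$ is defined inside $\widehat{\mathrm{St}}$ by a condition on stalks. $\square$

**Counterexample.** This corollary fails for Segal $0$-stacks, that is, for hypercomplete sheaves. The failure of proper descent for them is known [Ha]. We recall an argument, modelled on [MV, §2, Example 1.30].

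Let $X=\prod_{m\ge1}S^m$, and let $Y\to X$ be a continuous surjection from the Cantor set. It is proper, so it is $k$-surjective for every $k$. Let $\underline K$ be the constant hypercomplete sheaf with value $K=\prod_{m\ge1}K(\mathbf Z/2,m)$.

On a profinite space, sheaf homotopy groups can be computed on sections over clopen sets. So on each term of $Y_\bullet$, the sheaf $\underline K$ is the product of the sheaves $K(\mathbf Z/2,m)$. Theorem 5.2 then gives
$$\pi_0\lim_\Delta\Gamma(Y_\bullet,\underline K)=\prod_mH^m(X,\mathbf Z/2).$$

Consider the element given by the fundamental classes of the spheres. If it came from $\Gamma(X,\underline K)$, it would vanish locally on $X$, because $K$ is connected. But every nonempty open subset of $X$ contains a copy of the factor $S^m$ for large $m$. So descent fails.

**Problem 7.3.** *Characterize the maps of universal descent for hypercomplete sheaves.*

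## 8. Example: descent for complexes

Let $\Lambda$ be a nonzero ring. Let $D^{[a,b]}(X)$ and $D^{\ge0}(X)$ be the derived $\infty$-categories of complexes of sheaves of $\Lambda$-modules with cohomology in the indicated degrees. Descent for these along open coverings is proved in [HS, §21]. Its optimal form is the following.

**Corollary 8.1.** *A continuous map $f$ is of universal descent for $D^{[a,b]}$ if and only if it is $(b-a+2)$-surjective. Moreover, the following conditions are equivalent:*

*(1) $f$ is of universal descent for $D^{\ge0}$;*

*(2) $f$ is of universal cohomological descent: $R\Gamma(X',A)\simeq R\Gamma(Y'_\bullet,A)$ for every base change and every abelian sheaf $A$ on $X'$;*

*(3) $f$ is $k$-surjective for every $k$.*

*Proof:* After a shift we may assume that $[a,b]=[-n,0]$. An object of $D^{[-n,0]}(X)$ is a functor from the opposite of the category of finitely generated free $\Lambda$-modules to $\mathrm{St}_n(X)$ which preserves finite products. So universal descent for $\mathrm{St}_n$ implies universal descent for $D^{[-n,0]}$.

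Conversely, assume the latter. Then $f$ is surjective. Descent for morphisms $\Lambda\to\Lambda[n]$ gives descent for $H^i(-,\Lambda)$ with $i\le n$. Classes in $H^{n+1}(-,\Lambda)$ correspond to cofibre sequences $\Lambda[n]\to E\to\Lambda$ with fixed ends. These are diagrams in $D^{[-n,0]}$ whose exactness is checked on stalks, so they descend too. Theorem 5.2 shows that $f$ is $(n+2)$-surjective.

We have $D^{\ge0}=\lim_bD^{[0,b]}$ along the truncations, compatibly with inverse images. Also, $D^{[0,b]}$ is defined inside $D^{\ge0}$ by a condition on stalks. This gives (1)⇔(3).

Finally, (3)⇒(2) follows from descent for the stacks $K(A,m)$, and (2)⇒(3) follows from Theorem 5.2. $\square$

## References

[Ba] M. Barr, Relational algebras. Lecture Notes in Math. 137 (1970).

[BS] C. Barwick, C. Schommer-Pries, On the unicity of the theory of higher categories. *J. Amer. Math. Soc.* 34 (2021).

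[BM] C. Butz, I. Moerdijk, Representing topoi by topological groupoids. *J. Pure Appl. Algebra* 130 (1998).

[CH] M. M. Clementino, D. Hofmann, Triquotient maps via ultrafilter convergence. *Proc. Amer. Math. Soc.* 130 (2002).

[DK] B. J. Day, G. M. Kelly, On topological quotient maps preserved by pullbacks or products. *Proc. Cambridge Philos. Soc.* 67 (1970).

[Gi] J. Giraud, Méthode de la descente. *Mém. Soc. Math. France* 2 (1964).

[GMT] S. van Gool, J. Marquès, U. Tarantino, Toposes with enough points as categories of étale spaces. Preprint (2025).

[Ha] P. Haine, Descent for sheaves on compact Hausdorff spaces. Preprint (2022).

[HS] A. Hirschowitz, C. Simpson, Descente pour les $n$-champs. arXiv:math/9807049, version 3.

[JTh] G. Janelidze, W. Tholen, Facets of descent I. *Appl. Categ. Structures* 2 (1994).

[JT] A. Joyal, M. Tierney, An extension of the Galois theory of Grothendieck. *Mem. Amer. Math. Soc.* 309 (1984).

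[HTT] J. Lurie, *Higher Topos Theory*. Ann. of Math. Studies 170 (2009).

[HA] J. Lurie, *Higher Algebra* (2017).

[Lu] J. Lurie, Ultracategories. Preprint (2018).

[Mi] E. Michael, Complete spaces and tri-quotient maps. *Illinois J. Math.* 21 (1977).

[MV] F. Morel, V. Voevodsky, $\mathbf A^1$-homotopy theory of schemes. *Publ. Math. IHÉS* 90 (1999).

[Pl] T. Plewe, Localic triquotient maps are effective descent maps. *Math. Proc. Cambridge Philos. Soc.* 122 (1997).

[RT] J. Reiterman, W. Tholen, Effective descent maps of topological spaces. *Topology Appl.* 57 (1994).

[Sa] G. Saadia, Extending conceptual completeness via virtual ultracategories. Preprint (2025).

[SGA4] M. Artin, A. Grothendieck, J.-L. Verdier, *Théorie des topos et cohomologie étale des schémas*, exposé Vbis by B. Saint-Donat. Lecture Notes in Math. 270 (1972).

[To] B. Toën, Derived Azumaya algebras and generators for twisted derived categories. *Invent. Math.* 189 (2012); arXiv:1002.2599.
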